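\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\cbb}{\mathbb{C}}
\newcommand{\rbb}{\mathbb{R}}
\newcommand{\ebb}{\mathbb{E}}
\newcommand{\pbb}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Sampling in bounded Riesz systems via unbiased estimators]{A short proof of the sampling inequality for bounded Riesz systems via unbiased estimators}
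\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the concentration inequality of Brugiapaglia, Dirksen, Jung and Rauhut for random matrices with independent, identically distributed rows, bounded entries and arbitrary covariance. The main point is that the squared modulus of a linear form with coefficients in the $\ell^1$-ball is exactly a sum of averages of functions from a few small finite families. A scalar deviation bound and a union bound then suffice. The proof uses no symmetrization, chaining or covering numbers, and the only result it quotes is Hoeffding's inequality. It also removes the accuracy parameter from the logarithmic factors in the number of samples.
\end{abstract}

\maketitle

\section{Introduction}

Uniform recovery guarantees in compressive sensing typically rest on showing that a random matrix nearly preserves the norms of all sparse vectors \cite{FR}. When the measurements are random point values of a function, the rows of this matrix are independent and have bounded entries, but the entries within a row may be strongly dependent. If the function is expanded in a Riesz system that is not orthonormal, the rows are not isotropic either.

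Brugiapaglia, Dirksen, Jung and Rauhut \cite{BDJR} proved one inequality that covers all such matrices. From it they derived restricted isometry and null space properties, as well as error bounds for the \textsf{CORSING} method for PDEs. The inequality remains a working tool in sampling recovery; see, e.g., \cite{ABG,DRT}. Its proof is a long generic chaining construction, combined with symmetrization and Bousquet's form of Talagrand's concentration inequality. The purpose of this paper is to prove it by a direct argument of about two pages.

\subsection{Main results}

The statement to be proved is the following.

\begin{thm}[{\cite[Theorem 1.1]{BDJR}}]\label{thm:main}
For suitable absolute constants $\kappa,c_0,c_1>0$ the following is true. Let $s,K>0$, let $X$ be a random vector in $\cbb^N$ with $\|X\|_\infty\le K$, and let $X_1,\dots,X_m$ be independent copies of $X$. If $T\subseteq\{f\in\cbb^N:\|f\|_1\le\sqrt s\}$, $\delta\in(0,\kappa)$ and
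\begin{equation}\label{eq:m_main}
 m\ge c_0\,K^2\delta^{-2}s\log(eN)\log^2(sK^2/\delta),
\end{equation}
then the inequality
\begin{equation}\label{eq:main}
 \sup_{f\in T}\Big|\frac1m\sum_{i=1}^m|\inner{f}{X_i}|^2-\ebb|\inner{f}{X}|^2\Big|
 \le c_1\Big(\delta+\delta\sup_{f\in T}\ebb|\inner{f}{X}|^2\Big)
\end{equation}
holds with probability greater than $1-2\exp(-\delta^2m/(sK^2))$.
\end{thm}

\begin{rem}
The proof below gives $\kappa=1$, $c_0=240$ and $c_1=180$. The values stated in \cite{BDJR} are $c_0\approx316792$ and $c_1=492$, with a smaller $\kappa$.
\end{rem}

The argument gives somewhat more at no extra cost. The logarithms need not involve $\delta$, and the error for each $f$ is controlled by its own second moment.

\begin{thm}\label{thm:strong}
Let $s,K$ and $X,X_1,\dots,X_m$ be as in Theorem~\ref{thm:main}, let $\delta\in(0,1]$, and put $\ell=\lceil\log_2(1+sK^2)\rceil$. Suppose that
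\begin{equation}\label{eq:m_strong}
 m\ge40\,K^2\delta^{-2}s\,\ell^2\log(4N).
\end{equation}
Then, with probability greater than $1-2\exp(-\delta^2m/(sK^2))$, all $f\in\cbb^N$ with $\|f\|_1\le\sqrt s$ satisfy
\begin{equation}\label{eq:strong}
 \Big|\frac1m\sum_{i=1}^m|\inner{f}{X_i}|^2-\ebb|\inner{f}{X}|^2\Big|
 \le180\,\delta+2\delta\,\ebb|\inner{f}{X}|^2 .
\end{equation}
\end{thm}

These results belong to a series of estimates for the number of samples that a bounded orthonormal system needs in order to have restricted isometry constant of order $s$ at most $\ep$. For fixed $\ep$ and $K$, Cand\`es and Tao \cite{CT} obtained the order $s\log^6N$, Rudelson and Vershynin \cite{RV} obtained $s\log^2(s)\log(s\log N)\log N$, and Bourgain \cite{Bou} obtained $s\log(s)\log^2N$. Bourgain's method was carried over to continuous sampling in \cite{CDTW}. For subsampled unitary matrices, Haviv and Regev \cite{HR} reached $\ep^{-2}s\log^2(s/\ep)\log N$, up to a polylogarithmic factor in $1/\ep$, by an elementary argument. Theorem~\ref{thm:main} has no such factor and allows any covariance.

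Two recent papers treat related problems. Dai, Kosov and Murasko \cite{DKM} prove $L^p$ analogues, $1\le p\le2$, by generic chaining; their bound carries a factor $\log(1/\ep)$ and an additional iterated logarithm. Burstein, Iosevich and Krause \cite{BIK} consider unitary matrices whose entries all have the same modulus. By encoding the corrections of an entropic descent and comparing two independent samples, they show that on the order of $\ep^{-5}s\log(2eN/s)\log(2s/\ep)$ rows suffice. They remark that further work replaces $\ep^{-5}$ by $\ep^{-2}\log(2/\ep)$. Their theorem does not contain Theorem~\ref{thm:main}, but for fixed $\ep$ it saves a logarithm and matches the lower bound of \cite{BLLMR}. We do not recover that saving here.

Our proof is closest to those of \cite{HR} and \cite{BDJR}, which build on \cite{Bou}. These works use Maurey's empirical method \cite{Pis} to replace $f$ by sparse vectors of increasing accuracy. They then sort the points $x$ by the first scale at which the approximation of $\inner{f}{x}$ exceeds a threshold. We borrow this sorting. Much of their remaining effort goes into approximating $|\inner{f}{x}|^2$ within a factor $1\pm\delta$, which calls for further scales, telescoping sums and sets of exceptional points. We omit that step. Once the scale of $x$ is chosen, we estimate $|\inner{f}{x}|^2$ by the product of two \emph{fresh, independent} Maurey averages at the same scale. This estimator is crude, but it is exactly unbiased, even when the scale was chosen wrongly. Averaging over it therefore leaves no approximation error, and only a second moment has to be computed.

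To our knowledge this use of unbiased estimators is new for restricted isometries, but its ingredients are not. Averaging a union bound over Maurey samples, instead of fixing a good realization, is the device behind the margin bound of Schapire, Freund, Bartlett and Lee \cite{SFBL}. Letting a pilot sample determine the size of a second sample goes back to Stein \cite{Ste}. The scalar inequality in Lemma~\ref{lem:scalar} is a standard self-normalized bound; compare \cite{BT,Del} and, for the numerical inequality in its proof, \cite{Cat}.

\subsection{Organization of the paper}
Section~\ref{sec:riesz} records what the main results give for bounded Riesz systems and for weighted $\ell^1$-balls. Section~\ref{sec:proof}, which does not depend on Section~\ref{sec:riesz}, contains the complete proofs of Theorems~\ref{thm:main} and~\ref{thm:strong}.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$ and $\inner{f}{x}=\sum_jf_j\overline{x_j}$, and $\log$ is the natural logarithm. The standard basis of $\cbb^N$ is $e_1,\dots,e_N$, and
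\[
 V=\{\pm e_j,\ \pm\mathrm{i}e_j:j\in[N]\},\qquad
 B_{\ell^\infty}^N=\{x\in\cbb^N:\|x\|_\infty\le1\},\qquad
 q_f(x)=|\inner{f}{x}|^2 .
\]
For a bounded measurable function $h$ we put $Ph=\ebb h(X)$ and $P_mh=\frac1m\sum_{i=1}^mh(X_i)$. The symbols $\ebb_Z$ and $\pbb_Z$ refer to auxiliary randomness, unrelated to $X_1,\dots,X_m$. It takes finitely many values, so $\ebb_Z$ is always a finite convex combination.

\section{Sampling in bounded Riesz systems}\label{sec:riesz}

Let $(S,\mu)$ be a probability space, let $s\in[N]$, and let $\psi_1,\dots,\psi_N:S\to\cbb$ be measurable functions bounded in modulus by $K_\psi$. For $f\in\cbb^N$ write $F_f=\sum_jf_j\psi_j$. We assume only a lower Riesz bound: for some $c_\psi>0$ and all $s$-sparse $f$,
\[
 c_\psi\|f\|_2^2\le\|F_f\|_{L^2(\mu)}^2 .
\]
Put $\sigma=sK_\psi^2/c_\psi$. Taking $f=e_1$ shows that $\sigma\ge1$.

\begin{cor}
There are absolute constants $c,c'>0$ with the following property. Let $\ep\in(0,1)$ and draw $\omega_1,\dots,\omega_m$ independently from $\mu$, where
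\[
 m\ge c\,\ep^{-2}\sigma\log^2(2\sigma)\log(eN).
\]
Then, with probability greater than $1-2\exp(-c'\ep^2m/\sigma)$, all $s$-sparse $f$ satisfy
\[
 (1-\ep)\|F_f\|_{L^2(\mu)}^2\le\frac1m\sum_{i=1}^m|F_f(\omega_i)|^2\le(1+\ep)\|F_f\|_{L^2(\mu)}^2 .
\]
\end{cor}

\begin{proof}
By homogeneity it suffices to treat $\|F_f\|_{L^2(\mu)}=1$, in which case $\|f\|_1\le\sqrt s\,\|f\|_2\le\sqrt{s/c_\psi}$. Apply Theorem~\ref{thm:strong} to $X_i=(\overline{\psi_j(\omega_i)})_{j\in[N]}$, with $s/c_\psi$ in place of $s$ and $\delta=\ep/182$.
\end{proof}

For an orthonormal system this is the restricted isometry property of order $s$ with constant $\ep$.

\begin{rem}[Weighted $\ell^1$-balls]
The weighted inequality of \cite[Section 2.4]{BDJR} needs no separate proof. Suppose that $w_j>0$ and $|\inner{X}{e_j}|\le w_j$ for all $j$, and that $\sum_jw_j|f_j|\le\sqrt s$ on $T$. With $W=\operatorname{diag}(w_1,\dots,w_N)$ we have $\inner{f}{X}=\inner{Wf}{W^{-1}X}$, and Theorem~\ref{thm:main} applies to $W^{-1}X$ and $WT$ with $K=1$.
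\end{rem}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:strong}}\label{sec:proof}

We begin with a deviation inequality for a single function.

\begin{lem}\label{lem:scalar}
Let $h$ be a bounded measurable real function and let $\lambda,u>0$. With probability at least $1-2e^{-u}$,
\[
 |(P_m-P)h|\le\frac\lambda2\,(P_m+P)(h^2)+\frac{u}{\lambda m}.
\]
\end{lem}

\begin{proof}
For $y\in\rbb$ the two numbers $1\pm y+y^2/2$ are positive, and their product is $1+y^4/4\ge1$. Together with $1+z\le e^z$ this gives
\[
 e^{y-y^2/2}\le(1-y+y^2/2)^{-1}\le1+y+y^2/2 .
\]
Hence $Pe^{\lambda h-\lambda^2h^2/2}\le\exp(\lambda Ph+\lambda^2P(h^2)/2)$ and, by independence,
\[
 \ebb\exp\Big(m\lambda(P_m-P)h-\frac{m\lambda^2}{2}(P_m+P)(h^2)\Big)\le1 .
\]
Apply Markov's inequality, and repeat with $-h$ in place of $h$.
\end{proof}

The next theorem reduces all the functions $q_f$ to finitely many. It involves neither $\delta$, nor the sample, nor the distribution of $X$.

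\begin{thm}[Unbiased decomposition]\label{thm:decomposition}
For every integer $\ell\ge1$ there are finite sets $\HH_1,\dots,\HH_\ell$ of bounded measurable functions $B_{\ell^\infty}^N\to\rbb$, with
\begin{equation}\label{eq:count}
 \log|\HH_k|\le36\,\ell\,2^k\log(4N),
\end{equation}
that have the following property. For each $f\in\conv(V)$ there are random functions $h_k\in\HH_k$, $k\in[\ell]$, such that for all $x\in B_{\ell^\infty}^N$,
\begin{equation}\label{eq:moments}
 \sum_{k=1}^\ell\ebb_Z\,h_k(x)=q_f(x)
 \qquad\text{and}\qquad
 \sum_{k=1}^\ell2^k\,\ebb_Z\big[h_k(x)^2\big]\le22\,q_f(x)+2^{1-\ell}.
\end{equation}
\end{thm}

We first deduce the main results from it.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Replacing $X,f,s$ by $X/K,Kf,sK^2$, we may assume that $K=1$. Put $u=\delta^2m/s$ and $u_k=\log|\HH_k|+k+u$. By \eqref{eq:count} and \eqref{eq:m_strong},
\begin{equation}\label{eq:budget}
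 \sum_{k=1}^\ell2^{-k}u_k\le36\,\ell^2\log(4N)+2+u\le2u .
\end{equation}
Apply Lemma~\ref{lem:scalar} to each $h\in\HH_k$, with parameters $2^k\delta/22$ and $u_k$. Outside an event of probability at most $\sum_k2|\HH_k|e^{-u_k}=2e^{-u}\sum_ke^{-k}<2e^{-u}$, we obtain
\begin{equation}\label{eq:event}
 |(P_m-P)h|\le\frac{\delta}{44}(P_m+P)(2^kh^2)+\frac{22}{\delta m}\,2^{-k}u_k
 \qquad\text{for all }k\in[\ell],\ h\in\HH_k .
\end{equation}
Fix a sample satisfying \eqref{eq:event}, and let $f\in\conv(V)$ be arbitrary. Insert the functions $h_k$ of Theorem~\ref{thm:decomposition} into \eqref{eq:event}, take $\ebb_Z$ and sum over $k$. By \eqref{eq:moments}, \eqref{eq:budget} and $2^{-\ell}\le1/s$,
\begin{align*}
 |(P_m-P)q_f|\le\sum_{k=1}^\ell\ebb_Z|(P_m-P)h_k|
 &\le\frac{\delta}{44}(P_m+P)\big(22\,q_f+2^{1-\ell}\big)+\frac{44u}{\delta m}\\
 &\le\frac\delta2(P_m+P)q_f+\frac{45\,\delta}{s}.
\end{align*}
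Since $(P_m+P)q_f\le|(P_m-P)q_f|+2Pq_f$ and $\delta\le1$, it follows that
\begin{equation}\label{eq:normalized}
 |(P_m-P)q_f|\le2\delta\,Pq_f+\frac{90\,\delta}{s}\qquad\text{for all }f\in\conv(V).
\end{equation}
Finally, if $\|f\|_1\le\sqrt s$, then $\sum_j(|\re f_j|+|\im f_j|)\le\sqrt{2s}$, so $f/\sqrt{2s}\in\conv(V)$. Applying \eqref{eq:normalized} to this vector and multiplying by $2s$ gives \eqref{eq:strong}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\kappa=1$, $c_0=240$, $c_1=180$, and put $y=sK^2/\delta$. Since $0\le q_f(X)\le sK^2$ for $f\in T$, the bound \eqref{eq:main} holds trivially if $y\le180$. If $y>180$, then $\lceil\log_2(1+sK^2)\rceil\le2+\log_2y\le2\log y$. As $\log(4N)\le\frac32\log(eN)$, condition \eqref{eq:m_main} implies \eqref{eq:m_strong}, and \eqref{eq:strong} implies \eqref{eq:main}.
\end{proof}

It remains to prove Theorem~\ref{thm:decomposition}.

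\subsection{Construction of the estimators}

Given $f\in\conv(V)$, choose a probability distribution on $V$ with mean $f$. Put $n_k=12\,\ell\,2^k$, and let $Z_j,Z_j',Z_j''$, $j\in[n_\ell]$, be independent random vectors with this distribution. For $k\in[\ell]$ form the three averages
\[
 g_k=\frac1{n_k}\sum_{j=1}^{n_k}Z_j,\qquad
 g_k'=\frac1{n_k}\sum_{j=1}^{n_k}Z_j',\qquad
 g_k''=\frac1{n_k}\sum_{j=1}^{n_k}Z_j''.
\]
The first sequence selects a scale. For $x\in B_{\ell^\infty}^N$, let $\tau(x)$ be the smallest $k\in[\ell]$ such that
\[
 |\inner{g_k}{x}|>2\cdot2^{-k/2},
\]
and let $\tau(x)=\ell$ if there is no such $k$. The other two sequences estimate $q_f(x)$ at that scale:
\begin{equation}\label{eq:def_h}
 h_k(x)=\ind_{\{\tau(x)=k\}}\,\re\Big(\inner{g_k'}{x}\,\overline{\inner{g_k''}{x}}\Big).
\end{equation}
The function $h_k$ is measurable and bounded by $1$, and it is determined by the $3n_k$ vectors $Z_j,Z_j',Z_j''$ with $j\le n_k$. Let $\HH_k$ be the set of all functions \eqref{eq:def_h} obtained as these vectors range over $V$. This set does not depend on $f$, and $|\HH_k|\le(4N)^{3n_k}$, which is \eqref{eq:count}.

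\subsection{The first two moments}

We use Hoeffding's inequality \cite[Theorem 2]{Hoe}: the average of $n$ independent random variables with values in $[-1,1]$ deviates from its mean by more than $r>0$ with probability at most $2e^{-nr^2/2}$.

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
Only \eqref{eq:moments} is left to check. Fix $x\in B_{\ell^\infty}^N$, and write $t=\inner{f}{x}$, $q=|t|^2\le1$ and $\tau=\tau(x)$. Each of $\inner{g_k}{x}$, $\inner{g_k'}{x}$, $\inner{g_k''}{x}$ is an average of $n_k$ independent variables with mean $t$ and modulus at most $1$. It therefore has mean $t$ and second absolute moment at most $q+1/n_k\le q+2^{-k}$. Since $\tau$, $g_k'$ and $g_k''$ are independent,
\[
 \ebb_Z\,h_k(x)=\pbb_Z(\tau=k)\,q,\qquad
 \ebb_Z\big[h_k(x)^2\big]\le\pbb_Z(\tau=k)\,(q+2^{-k})^2 .
\]
Summing the first relation over $k$ proves the identity in \eqref{eq:moments}. The second gives
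\begin{equation}\label{eq:second}
 \sum_{k=1}^\ell2^k\,\ebb_Z\big[h_k(x)^2\big]\le2q+\ebb_Z\big[2^\tau q^2+2^{-\tau}\big].
\end{equation}

Let $G$ be the event that $|\inner{g_k}{x}-t|\le2^{-k/2}$ for all $k\in[\ell]$. Hoeffding's inequality for the real and imaginary parts, with $r^2=2^{-k-1}$, yields
\[
 \pbb_Z(G^c)\le4\ell\,e^{-3\ell}\le2^{-\ell}.
\]
On $G$ the definition of $\tau$ has two consequences.
\begin{itemize}
 \item If $\tau<\ell$, the threshold was exceeded at step $\tau$, so $|t|\ge2^{-\tau/2}$. Thus $2^{-\tau}\le q+2^{-\ell}$, which also holds if $\tau=\ell$.
 \item If $\tau>1$, the threshold was not exceeded at step $\tau-1$, so $|t|\le3\cdot2^{-(\tau-1)/2}$. Thus $2^\tau q\le18$, which also holds if $\tau=1$.
\end{itemize}
Hence $2^\tau q^2+2^{-\tau}\le19q+2^{-\ell}$ on $G$. On $G^c$ we use the trivial bound $2^\tau q^2+2^{-\tau}\le2^\ell q+1$. The right-hand side of \eqref{eq:second} is therefore at most
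\[
 2q+(19q+2^{-\ell})+2^{-\ell}(2^\ell q+1)=22q+2^{1-\ell}.\qedhere
\]
\end{proof}

\begin{rem}
The construction in \cite[Section 4.3.2]{BDJR} reaches relative accuracy $\delta$ by building the approximant at level $n$ from nets up to about level $n+\log_2(1/\delta^2)$. In the arXiv version that we consulted, the subsequent cardinality estimate counts only the first $n$ nets, and we were unable to verify that step. The question does not arise here, because $h_k$ uses nothing beyond level $k$.
\end{rem}

\end{document}
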